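\documentclass[reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{On divisors of the values of Drinfeld modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi$ be a Drinfeld module of rank $r$ over $\F_q(T)$, let $x$ be a rational point which is not torsion and let $u_a$ be the numerator of $\phi_a(x)$. We prove that $u_a$ has a prime factor of norm at least $|a|^{\max(2,r)-o(1)}$. This settles, in every rank, the analogue of the problem of Erd\H{o}s on the greatest prime factor of $2^n-1$, and it does so with the strength which the $abc$ conjecture predicts for the integers. We also show that $u_a$ is square-free apart from a factor of degree at most $|a|^{r/2+o(1)}$ and that the analogue of the Fermat quotient at a prime of degree $d$ has order $O(d^2)$.
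\end{abstract}

\keywords{greatest prime factor, greatest square-free factor, Drinfeld modules, Carlitz module}

\maketitle

\section{Introduction}

Let $q$ be a prime power and put $A=\F_q[T]$ and $K=\F_q(T)$. By a prime we mean a monic irreducible element of $A$. For non-zero $a$ in $A$ we call $|a|=q^{\deg a}$ the norm of $a$ and we write $\varphi(a)$ for the number of units of $A/aA$. Let $r\geq1$, let $g_1,\dots,g_r$ be elements of $K$ with $g_r\neq0$ and put
$$
\phi_T(X)=TX+g_1X^q+\cdots+g_rX^{q^r}.
$$
The rules $\phi_{a+b}=\phi_a+\phi_b$, $\phi_{ab}=\phi_a\circ\phi_b$ and $\phi_\epsilon(X)=\epsilon X$ for $\epsilon$ in $\F_q$ then define a polynomial $\phi_a$ for each $a$ in $A$. The map $\phi$ is a Drinfeld module of rank $r$, and the case $\phi_T(X)=TX+X^q$ is the Carlitz module, see \cite[Chapters 3 and 4]{Go}. Fix $x$ in $K$ which is not a torsion point, so that $\phi_a(x)\neq0$ for $a\neq0$, and let $u_a$ be the monic numerator of $\phi_a(x)$. For the Carlitz module the polynomials $u_a$ play the part of the Mersenne numbers $2^n-1$, see \cite{Ng}. In rank two they correspond to the terms of an elliptic divisibility sequence.

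For non-zero $u$ in $A$ let $P(u)$ be the largest norm of a prime factor of $u$, or $1$ if there is none, and let $Q(u)$ be the product of the distinct prime factors of $u$. We use the same notation for integers. It follows from work of Bang \cite{Ba} of 1886 that $P(2^n-1)>n$ for $n>1$. In 1965 Erd\H{o}s \cite{E} asked for a proof that $P(2^n-1)/n$ tends to infinity, and one was supplied by Stewart \cite{St}, who obtained the lower bound $n\exp(\log n/104\log\log n)$ for large $n$. The $abc$ conjecture yields more. Silverman \cite{Si} used it to show that the powerful part of $2^n-1$ is small, and Murty and Wong \cite{MW} deduced from it that, for each $\varepsilon>0$ and all large $n$,
\begin{equation}\label{eq1}
P(2^n-1)>n^{2-\varepsilon}.
\end{equation}

A prime is said to be a primitive divisor of $u_a$ if it divides $u_a$ but divides no $u_b$ with $b\mid a$ and $\deg b<\deg a$. In 2008 Hsia \cite{Hsia} and Ghioca and Tucker \cite{GT} extended the theory of primitive divisors to Drinfeld modules. In this setting Bosser's estimate \cite{Bo} for linear forms in Drinfeld logarithms takes the place of Baker's. When $\deg a$ is large a primitive divisor exists, and consequently
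\begin{equation}\label{eq2}
P(u_a)\geq|a|.
\end{equation}
We know of no improvement of \eqref{eq2} in order of magnitude which applies to all $a$. What stands in the way is the possibility that a few small primes divide $u_a$ to very high powers. Apart from factors of $a$ and finitely many other primes, the repeated factors are Wieferich primes for $\phi$ and $x$, and such primes have been investigated by Thakur \cite{Th} and by Caruso, Gazda and Lucas \cite{CGL}.

We shall prove the analogue of \eqref{eq1}, and with it the analogue of the conjecture of Erd\H{o}s, for every $\phi$ and $x$ as above. Throughout the paper $C_1,C_2,\dots$ and $c_1,c_2,\dots$ are positive numbers which depend only on $q$, $\phi$ and $x$, as do the constants implied by $O$.

\begin{thm}\label{thm1}
If $\deg a>C_1$ then $u_a$ has a primitive divisor $\wp$, whose square does not divide $u_a$, such that
\begin{equation}\label{eq3}
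|\wp|>\begin{cases}C_2\,\varphi(a)^2&\text{if }r=1,\\ C_2\,|a|^r&\text{if }r\geq2.\end{cases}
\end{equation}
\end{thm}

Since $\varphi(a)=|a|^{1-o(1)}$ it follows that $P(u_a)>|a|^{2-\varepsilon}$ once $\deg a$ is large in terms of $\varepsilon$, $\phi$ and $x$. We do not expect the exponents in \eqref{eq3} to be best possible. For the greatest square-free factor, on the other hand, we obtain an asymptotic formula. Let $\hat h$ denote the canonical height of $x$, which is a positive number, see Lemma \ref{lem1}.

\begin{thm}\label{thm2}
If $a$ has degree $n\geq1$ then
\begin{equation}\label{eq4}
\deg u_a-\deg Q(u_a)\leq C_3\,n^2|a|^{r/2}
\end{equation}
and
\begin{equation}\label{eq5}
\deg Q(u_a)=\hat h\,|a|^r+O(n^2|a|^{r/2}).
\end{equation}
\end{thm}

The $abc$ theorem for polynomials does not apply directly here, since $\phi_a(x)$, unlike $2^n-1$, is not given as a difference of two terms with few prime factors.

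Our last result concerns a single prime. Let $S$ be the finite set which consists of the infinite place of $K$, the primes of degree one, the primes which divide the denominator of one of $x,g_1,\dots,g_r$ and the primes which divide the numerator of $g_r$.

\begin{thm}\label{thm3}
If $\wp$ is a prime which is not in $S$ and $a$ is a non-zero element of $A$ then
\begin{equation}\label{eq6}
\ord_\wp\phi_a(x)\leq C_4(\deg\wp)^2+\ord_\wp a.
\end{equation}
\end{thm}

A comparison of degrees gives \eqref{eq6} only with $|\wp|^r/\deg\wp$ in place of $(\deg\wp)^2$. In the corresponding estimate for integers in \cite[Theorem 2]{St} the dependence on the prime $p$ is $p\exp(-\log p/52\log\log p)$.

The proofs do not use linear forms in logarithms. If a high power of $\wp$ divides $\phi_a(x)$ then $x$ is $\wp$-adically close to a root $\lambda$ of $\phi_a$. We enlarge this one approximation to a system of approximations by adjoining the divided derivatives of $x$ and $\lambda$ as further coordinates. The roots of $\phi_a$ form a space of dimension $rn$ over $\F_q$, and so an $\F_q$-linear polynomial which vanishes on them has to satisfy only $rn$ conditions, however many coordinates there are. With one coordinate its degree must be at least $|a|^r$. With two it can be brought down to about $|a|^{r/2}$, and with a constant multiple of $n$ coordinates it can be kept bounded. The main point is to show that the polynomial can be chosen not to vanish at $x$.

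The use of derivatives to limit rational approximations to algebraic functions goes back to Kolchin \cite{Ko} and Osgood \cite{Os}, and Wronskians formed with divided derivatives are a standard tool in positive characteristic, see St\"ohr and Voloch \cite{SV}. Divided derivatives of Drinfeld modules were studied, for the purposes of transcendence theory, by Brownawell and Denis \cite{BD}. The last step in the proof of Theorem \ref{thm1}, in which the size of the primitive part is compared with the number of primes available in a residue class, is the usual one, see \cite{MW} and \cite{St}. Since our argument rests on differentiation it gives nothing for the integers.

\section{Preliminary lemmas}

The places $v$ of $K$ are the primes and $\infty$, where $\ord_\infty=-\deg$ and $\deg\infty=1$. Let $K_v$ be the completion of $K$ at $v$. The height of a non-zero element $y$ of $K$ is
$$
h(y)=\sum_v\deg v\,\max(0,\ord_vy).
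$$
Let $K^s$ be a separable closure of $K$. If $a$ has degree $n$ then $\phi_a$ is an $\F_q$-linear polynomial of degree $q^{rn}$ whose derivative is $a$. Its roots therefore form an $\F_q$-subspace $\phi[a]$ of $K^s$ of dimension $rn$, and $\phi_T$ maps $\phi[a]$ into itself.

\begin{lem}\label{lem1}
There is a positive number $\hat h$ such that $h(\phi_a(x))=\hat h|a|^r+O(1)$ for all non-zero $a$ in $A$.
\end{lem}

\begin{proof}
The canonical height of Denis \cite{De} differs from $h$ by a bounded amount, is multiplied by $|a|^r$ when $\phi_a$ is applied and vanishes only at torsion points. We take $\hat h$ to be its value at $x$.
\end{proof}

If $\wp$ is not in $S$ then $\phi$ makes the field $A/\wp A$ into an $A$-module. Let $b(\wp)$ be the monic generator of the annihilator of the class of $x$. On counting the elements of the submodule generated by this class we see that $\deg b(\wp)\leq\deg\wp$. The next lemma is well known and we include its short proof.

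\begin{lem}\label{lem2}
Let $\wp$ be a prime which is not in $S$, put $b=b(\wp)$ and let $a$ be non-zero. If $b\nmid a$ then $\ord_\wp\phi_a(x)=0$, and if $b\mid a$ then
$$
\ord_\wp\phi_a(x)=\ord_\wp\phi_b(x)+\ord_\wp(a/b).
$$
If $r=1$ then $b$ divides $\wp-\epsilon$ for some $\epsilon$ in $\F_q^\times$.
\end{lem}

\begin{proof}
The first assertion is clear. For the second it suffices to check that $\ord_\wp\phi_c(y)=\ord_\wp y+\ord_\wp c$ whenever $y\neq0$, $\ord_\wp y>0$ and $c$ is either coprime with $\wp$ or equal to $\wp$. In the former case the linear term of $\phi_c(y)$ has smaller order than the other terms. In the latter case put $d=\deg\wp$ and let $\gamma X^{q^i}$ be the lowest term of $\phi_\wp$ which is not zero modulo $\wp$, so that $i>0$. Since $\phi_\wp$ commutes with $\phi_T$ we have $\gamma T^{q^i}\equiv T\gamma\pmod\wp$ and hence $i\geq d\geq2$. Thus each non-linear term of $\phi_\wp(y)$ has order at least $\min(1+q\ord_\wp y,\,q^2\ord_\wp y)$, and this exceeds $1+\ord_\wp y$.

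Now let $r=1$ and let $\theta$ and $g$ be the classes of $T$ and $g_1$ in $k=A/\wp A$. After extension of scalars from $\F_q$ to $k$ the action of $\phi_T$ on $k$ becomes the map
$$
(y_i)\mapsto(\theta^{q^i}y_i+g^{q^i}y_{i+1})
$$
of $k^d$, with indices taken modulo $d$. Its characteristic polynomial is $\wp-\epsilon$, where $\epsilon$ is the norm of $g$ to $\F_q$. By the Cayley--Hamilton theorem $\phi_{\wp-\epsilon}$ annihilates $k$.
\end{proof}

We shall need the Brun--Titchmarsh inequality for polynomials, which is due to Hsu \cite{Hsu}.

\begin{lem}\label{lem3}
If $d>\deg a\geq1$ and $\epsilon$ is coprime with $a$ then the number of primes of degree $d$ which are congruent to $\epsilon$ modulo $a$ is at most $c_1q^d/(\varphi(a)(d-\deg a))$.
\end{lem}

Fix an embedding of $K^s$ in the completion of an algebraic closure of $K_\infty$. By Drinfeld's uniformization theorem, see \cite[\S4.6]{Go}, there is a surjective entire $\F_q$-linear function $e(z)=z+\cdots$, with coefficients in $K$, such that $e(az)=\phi_a(e(z))$ for all $a$. Its kernel $\Lambda$ is a free $A$-module of rank $r$ whose elements are algebraic over $K_\infty$. We fix a disc $\mathcal D$ about $0$ which is so small that $e$ maps $\mathcal D$ isometrically onto itself.

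\begin{lem}\label{lem4}
There is a finite extension $L=\F_{q^f}((\pi))$ of $K_\infty$ and a positive integer $c_2$ with the following property. If $a$ has degree $n\geq1$ then $\phi[a]$ is contained in $L$ and
$$
-c_2\leq\ord_\pi\lambda\leq c_2n
$$
for every non-zero $\lambda$ in $\phi[a]$.
\end{lem}

\begin{proof}
Take $L=K_\infty(\Lambda)$. It is complete and so contains $e(a^{-1}\Lambda)=\phi[a]$. If $y$ has sufficiently large absolute value then $\phi_T(y)$ has larger absolute value than $y$, so that the orbit of $y$ under $\phi_T$ is infinite. This gives the lower bound. The upper bound is clear unless $\lambda$ is in $\mathcal D$. In that case $\lambda=e(z)$ with $\ord_\pi z=\ord_\pi\lambda$. Then $az$ is a non-zero element of $\Lambda$ and so lies outside $\mathcal D$, and the upper bound follows.
\end{proof}

For each place $v$ put $\alpha_v=\max(0,\ord_va)$, and note that $\sum_v\alpha_v\deg v=\deg a$.

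\begin{lem}\label{lem5}
There are numbers $\kappa_v\geq0$, independent of $a$ and equal to $0$ for $v$ not in $S$, such that if $a\neq0$, $z$ is in $K_v$ and $\ord_vz>2\alpha_v+\kappa_v$ then $z=\phi_a(y)$ for some $y$ in $K_v$ with $\ord_vy\geq\ord_vz-\alpha_v$.
\end{lem}

\begin{proof}
If $v=\infty$ we choose $\kappa_v$ so that $z$ must lie in $\mathcal D$ and we take $y=e(e^{-1}(z)/a)$. If $v$ is a prime $\wp$ we choose an integer $\kappa_v$ so that, with $\gamma=\wp^{\kappa_v}$, the polynomial $\gamma^{-1}\phi_T(\gamma X)$ has $\wp$-integral coefficients. Then so has $\gamma^{-1}\phi_a(\gamma X)$, and its derivative is $a$. The result follows from Hensel's lemma applied to $\gamma^{-1}(\phi_a(\gamma X)-z)$ at $X=0$.
\end{proof}

\section{Estimates for Wronskians of torsion points}

The divided derivatives $\partial^iy$ of an element $y$ of $K$ are defined by
$$
y(T+Z)=\sum_{i\geq0}(\partial^iy)Z^i,
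$$
and we write $\partial$ for $\partial^1$. We shall make repeated use of the following consequence of Hensel's lemma.
\begin{itemize}
\item[($*$)] Let $E$ be a separable algebraic extension of $K$ inside a field $F$. A ring homomorphism $K\to F[[Z]]$ which reduces to the inclusion modulo $Z$ has exactly one extension to $E$ with the same property.
\end{itemize}
In particular the maps $\partial^i$ extend to $\F_q$-linear maps of $K^s$ to itself in such a way that $y\mapsto\sum(\partial^iy)Z^i$ is a ring homomorphism, and they preserve each intermediate field.

If $y$ in $K$ is integral at a prime then so are its divided derivatives. Moreover for every place $v$
\begin{equation}\label{eq7}
\ord_v\partial^iy\geq\ord_vy-i.
\end{equation}
Indeed the series $1+\sum y_iZ^i$ with $\ord_vy_i\geq-i$ form a multiplicative group, and $y(T+Z)/y(T)$ belongs to it when $y$ is a prime. Thus each $\partial^i$ extends by continuity to $K_v$, where \eqref{eq7} remains true. By ($*$) this extension agrees with the previous one on the elements of $K_v$ which are separable algebraic over $K$.

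\begin{lem}\label{lem6}
The numbers $\kappa_v$ of Lemma \ref{lem5} may be chosen so that the following also holds. Let $a$ have degree $n\geq1$, put $e_v=2\alpha_v+\kappa_v$ and let $w$ be a valuation of $K^s$ which extends $\ord_v$. If $y$ is either $x$ or an element of $\phi[a]$ then
$$
w(\partial^iy)\geq-(i+1)e_v\quad\text{for }i\geq0.
$$
\end{lem}

\begin{proof}
As in the proof of Lemma \ref{lem4} the torsion points are bounded at $w$, and they are integral if $v$ is not in $S$. Hence, by \eqref{eq7}, there is a number $\beta\geq0$, which depends on $v$ but not on $a$ or $w$ and which is $0$ if $v$ is not in $S$, such that
$$
w(\lambda)\geq-\beta,\qquad w(\partial^ix)\geq-(i+1)\beta,\qquad w(\partial^ig_j)\geq-(i+1)\beta
$$
for all $\lambda$ in $\phi[a]$ and all $i$ and $j$. Write $\alpha=\alpha_v$ and put
$$
B=2\alpha+(q^r+3)\beta,\qquad B'=\alpha+\beta.
$$
We shall show by induction that for $i\geq1$ and all $\lambda$ in $\phi[a]$
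\begin{equation}\label{eq8}
-w(\partial^i\lambda)\leq iB-B'.
\end{equation}
The lemma will then follow on taking $\kappa_v\geq(q^r+3)\beta$.

For $i\geq1$ we have $\partial^i(\phi_T(\lambda))=T\partial^i\lambda+\Delta_i(\lambda)$, where
\begin{equation}\label{eq9}
\Delta_i(\lambda)=\partial^{i-1}\lambda+\sum_{j=1}^r\ \sum_{0\leq l\leq i/q^j}(\partial^{i-lq^j}g_j)(\partial^l\lambda)^{q^j}.
\end{equation}
On iterating this relation and using $\phi_a(\lambda)=0$ we find that
$$
a\,\partial^i\lambda=-\sum_{t=0}^{n-1}b_t\,\Delta_i(\phi_{T^t}(\lambda))
$$
with $b_t$ in $A$ of degree less than $n$. At every place, the infinite one included, $w(b_t/a)\geq-\alpha$. Since $\phi_{T^t}(\lambda)$ is again in $\phi[a]$ it is enough to check that $-w$ is at most $iB-B'-\alpha$ on each term of \eqref{eq9}. Only derivatives of $\lambda$ of order less than $i$ occur there.

The first term contributes at most $\beta\leq B-B'-\alpha$ if $i=1$ and at most $(i-1)B-B'$ if $i>1$. A term with $l=0$ contributes at most
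$$
(i+1+q^r)\beta\leq i(q^r+2)\beta=i(B-B'-\alpha)\leq iB-B'-\alpha.
$$
A term with $l\geq1$ contributes at most
$$
(i-lq^j+1)\beta+q^j(lB-B')\leq iB+\beta-2B'=iB-B'-\alpha.
$$
This establishes \eqref{eq8}.
\end{proof}

Given non-negative integers $m$ and $k$ and an element $y$ of $K^s$ we form the column vector
$$
J(y)=\bigl((\partial^iy)^{q^j}\bigr)_{0\leq i\leq m,\ 0\leq j\leq k}.
$$
The map $J$ is $\F_q$-linear. We say that the pair $(m,k)$ is \emph{separating} for $a$ if $J(x)$ does not lie in the $K^s$-span of the vectors $J(\lambda)$ with $\lambda$ in $\phi[a]$.

\begin{lem}\label{lem7}
If $a$ has degree $n\geq1$ and $(m,k)$ is separating for $a$ then
$$
\sum_v\deg v\,\max(0,\ord_v\phi_a(x)-m)\leq c_3(m+1)q^kn^2.
$$
\end{lem}

\begin{proof}
Choose $\lambda_1,\dots,\lambda_t$ in $\phi[a]$ so that $J(\lambda_1),\dots,J(\lambda_t)$ is a basis for the span of $J(\phi[a])$, and note that $t\leq rn$. The matrix with columns $J(\lambda_1),\dots,J(\lambda_t),J(x)$ has a non-zero minor $W$ of size $t+1$. It lies in $E=K(\phi[a])$, and its value is unchanged if the last column is replaced by $J(x-\lambda)$ with $\lambda$ in $\phi[a]$.

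Let $w$ be a valuation of $E$ which extends $\ord_v$ and let $E_w$ be the completion. Put
$$
M_v=\ord_v\phi_a(x),\qquad H_v=(m+1)q^ke_v.
$$
By Lemma \ref{lem6} each entry of the matrix has valuation at least $-H_v$, and so
\begin{equation}\label{eq10}
w(W)\geq-(t+1)H_v.
\end{equation}
Suppose that $M_v>m+e_v$. By Lemma \ref{lem5} there is $y$ in $K_v$ with $\phi_a(y)=\phi_a(x)$ and $\ord_vy\geq M_v-e_v$. Then $\lambda=x-y$ is a root of $\phi_a$ in $E_w$, and so it belongs to $\phi[a]$. By \eqref{eq7} each entry of $J(x-\lambda)=J(y)$ has valuation at least the positive number $M_v-e_v-m$. Therefore
\begin{equation}\label{eq11}
w(W)\geq M_v-m-e_v-tH_v.
\end{equation}
Using \eqref{eq11} when $M_v>m+e_v$ and \eqref{eq10} otherwise, we see that in all cases
$$
w(W)\geq\max(0,M_v-m)-(t+2)H_v.
$$
We multiply by $[E_w:K_v]\deg v/[E:K]$ and sum over all $v$ and $w$. By the product formula the left hand side sums to $0$. Since $t\leq rn$ and $\sum_ve_v\deg v=2n+O(1)$ the result follows.
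\end{proof}

\section{Further preliminaries}

We now exhibit two separating pairs, one with $m$ bounded and one with $k$ bounded. In this section $a$ has degree $n\geq1$ and $s=rn$.

\begin{lem}\label{lem8}
The pair $(1,\lfloor s/2\rfloor+r(r+1))$ is separating for $a$.
\end{lem}

\begin{proof}
For $y$ in $K^s$ write $\iota(y)=(y,\partial y)$. Put
$$
\delta(X)=X+\sum_{j=1}^r(\partial g_j)X^{q^j},\qquad\Phi(X,Y)=(\phi_T(X),\,\delta(X)+TY),
$$
so that $\Phi(\iota(y))=\iota(\phi_T(y))$. Let $k_0=\lfloor s/2\rfloor$. Since $2(k_0+1)>s$ there is a non-zero polynomial
$$
F(X,Y)=\sum_{j=0}^{k_0}\bigl(\mu_jX^{q^j}+\nu_jY^{q^j}\bigr)
$$
with coefficients in $K^s$ which vanishes on the $s$-dimensional $\F_q$-space $\iota(\phi[a])$. It involves $Y$, for otherwise it would be a polynomial in $X$ of degree less than $q^s$ with $q^s$ roots. For $i\geq0$ put $F_i=F\circ\Phi^i$, where $\Phi^i$ is the $i$-th iterate. Then $F_i$ is $\F_q$-linear, has degree at most $q^{k_0+ri}$ and vanishes on $\iota(\phi[a])$. Thus it suffices to show that $F_i(\iota(x))\neq0$ for some $i\leq r+1$.

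We first prove that $F_0$ and $F_1$ have only finitely many common zeros over an algebraic closure of $K$. Suppose not. The common zeros then form an infinite closed subgroup of the one-dimensional group defined by $F=0$, and so they include its identity component $H$, which we give the reduced structure. Since $\Phi(H)$ is connected, contains $0$ and is annihilated by $F$, it lies in $H$. A connected unipotent group of dimension one is isomorphic to the additive group. Let $t\mapsto(\xi(t),\eta(t))$ be an isomorphism from the additive group to $H$. Then $\xi$ and $\eta$ are additive polynomials whose linear coefficients $\xi_1$ and $\eta_1$ are not both zero, and $\xi\neq0$ because $F$ involves $Y$. The restriction of $\Phi$ to $H$ corresponds to an additive polynomial $\psi(t)=\psi_1t+\cdots$ with
\begin{equation}\label{eq12}
\phi_T\circ\xi=\xi\circ\psi,\qquad\delta\circ\xi+T\eta=\eta\circ\psi.
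\end{equation}
The linear terms give $T\xi_1=\xi_1\psi_1$ and $\xi_1+T\eta_1=\eta_1\psi_1$, which force $\psi_1=T$ and $\xi_1=0$. Hence the lowest term of $\xi$ is $\xi_Nt^N$ with $N\geq2$ and $\xi_N\neq0$. The first equation of \eqref{eq12} now gives $T\xi_N=\xi_NT^N$, which is impossible.

By B\'ezout's theorem $F_0$ and $F_1$ therefore have at most $q^{2k_0+r}\leq q^{s+r}$ common zeros. If $F_i(\iota(x))=0$ for $i=0,\dots,r+1$ then all the points
$$
\iota(\lambda+\phi_b(x)),\qquad\lambda\in\phi[a],\quad b\in A,\quad\deg b\leq r,
$$
are common zeros, where we allow $b=0$. Since $x$ is not a torsion point there are $q^{s+r+1}$ of them, and this contradiction completes the proof.
\end{proof}

\begin{lem}\label{lem9}
With $f$ and $c_2$ as in Lemma \ref{lem4}, the pair $(2c_2n,f)$ is separating for $a$.
\end{lem}

\begin{proof}
Put $m=2c_2n$ and let $\lambda_1,\dots,\lambda_s$ be a basis of $\phi[a]$ over $\F_q$. The matrices below have rows indexed by the pairs $(i,j)$ with $0\leq i\leq m$ and $0\leq j<f$, and columns indexed by $l=1,\dots,s$. We begin by showing that
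\begin{equation}\label{eq13}
\operatorname{rank}\bigl((\partial^i\lambda_l)^{q^j}\bigr)=s.
\end{equation}

By Lemma \ref{lem4} we may write $\pi^{c_2}\lambda=\sum_{i\geq0}\gamma_i(\lambda)\pi^i$ for $\lambda$ in $\phi[a]$, and the $\F_q$-linear map $\lambda\mapsto(\gamma_0(\lambda),\dots,\gamma_m(\lambda))$ is injective. It remains injective after tensoring with $\F_{q^f}$. Since $\gamma\otimes\gamma'\mapsto(\gamma^{q^j}\gamma')_{0\leq j<f}$ is an isomorphism from $\F_{q^f}\otimes_{\F_q}\F_{q^f}$ to $(\F_{q^f})^f$, the matrix $(\gamma_i(\lambda_l)^{q^j})$ has rank $s$.

Let $\mathcal T:L\to L[[Z]]$ be the homomorphism obtained by substituting $\pi+Z$ for $\pi$ in a Laurent series, and let $\Gamma_i(\lambda)$ be the coefficient of $Z^i$ in $\mathcal T(\pi^{c_2}\lambda)$. Then $\Gamma_i(\lambda)$ is a power series in $\pi$ with constant term $\gamma_i(\lambda)$, and so $(\Gamma_i(\lambda_l)^{q^j})$ also has rank $s$. Write $\mathcal T(T)=T+U$, with $U$ in $ZL[[Z]]$. The homomorphisms $\mathcal T$ and $y\mapsto\sum(\partial^iy)U^i$ agree on $K$ and hence, by ($*$), on $K(\phi[a])$. Thus
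$$
\mathcal T(\pi^{c_2}\lambda)=(\pi+Z)^{c_2}\sum_{i\geq0}(\partial^i\lambda)U^i.
$$
It follows that $\Gamma_i(\lambda)$ is a linear combination of $\partial^0\lambda,\dots,\partial^i\lambda$ with coefficients in $L$ which do not depend on $\lambda$. The rows of $(\Gamma_i(\lambda_l)^{q^j})$ therefore lie in the span of the rows of the matrix in \eqref{eq13}, and \eqref{eq13} is proved.

Suppose now that $(m,f)$ is not separating. Then there are $z_1,\dots,z_s$ in $K^s$ with
$$
(\partial^ix)^{q^j}=\sum_{l=1}^sz_l(\partial^i\lambda_l)^{q^j}\qquad(0\leq i\leq m,\ 0\leq j\leq f).
$$
We raise the equation with indices $(i,j)$ to the $q$-th power and subtract the equation with indices $(i,j+1)$ to obtain
$$
\sum_{l=1}^s(z_l^q-z_l)(\partial^i\lambda_l)^{q^{j+1}}=0\qquad(0\leq i\leq m,\ 0\leq j<f).
$$
The rank of a matrix is unaltered when its entries are raised to the $q$-th power. Hence, by \eqref{eq13}, each $z_l$ is in $\F_q$. But then $x=\sum z_l\lambda_l$ is a torsion point, contrary to our assumption.
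\end{proof}

\begin{lem}\label{lem10}
We have
\begin{equation}\label{eq14}
\sum_v\deg v\,\max(0,\ord_v\phi_a(x)-1)\leq c_4n^2|a|^{r/2},
\end{equation}
and for each place $v$ of $K$,
\begin{equation}\label{eq15}
\ord_v\phi_a(x)\leq c_5\left(n+\frac{n^3}{\deg v}\right).
\end{equation}
\end{lem}

\begin{proof}
Apply Lemma \ref{lem7}, first with the pair given by Lemma \ref{lem8} and then with the pair given by Lemma \ref{lem9}.
\end{proof}

\section{Proof of Theorem 1}

Since $u_a$ is unchanged when $a$ is multiplied by a non-zero constant we may suppose that $a$ is monic. Put $n=\deg a$ and
$$
G(a)=\sum_{\substack{\wp\notin S\\ b(\wp)=a}}\deg\wp\,\ord_\wp\phi_a(x).
$$
By Lemma \ref{lem2}, with $b$ running over the monic divisors of $a$,
$$
0\leq\sum_{\wp\notin S}\deg\wp\,\ord_\wp\phi_a(x)-\sum_{b\mid a}G(b)\leq n.
$$
By \eqref{eq15} the places of $S$ contribute $O(n^3+1)$ to $h(\phi_a(x))$. Thus, by Lemma \ref{lem1},
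$$
\sum_{b\mid a}G(b)=\hat h|a|^r+O(n^3+1)
$$
for every monic $a$. Let $\omega(a)$ be the number of primes which divide $a$ and put
$$
\varphi_r(a)=|a|^r\prod_{\wp\mid a}(1-|\wp|^{-r}).
$$
By M\"obius inversion, for $n\geq1$,
\begin{equation}\label{eq16}
G(a)=\hat h\,\varphi_r(a)+O(2^{\omega(a)}n^3).
\end{equation}
All but finitely many primes have norm at least $16$. Therefore $2^{\omega(a)}=O(|a|^{1/4})$ and
\begin{equation}\label{eq17}
\varphi_r(a)\geq2^{-\omega(a)}|a|^r\geq c_6|a|^{r-1/4}.
\end{equation}

Let $\mathcal P$ be the set of primes $\wp$ outside $S$ with $b(\wp)=a$ and $\ord_\wp\phi_a(x)=1$. Each of them is a primitive divisor of $u_a$ whose square does not divide $u_a$. By \eqref{eq14} the primes which are not in $\mathcal P$ contribute at most $2c_4n^2|a|^{r/2}$ to $G(a)$. It follows from \eqref{eq16} and \eqref{eq17} that, for $n>c_7$,
\begin{equation}\label{eq18}
\sum_{\wp\in\mathcal P}\deg\wp\geq\frac{\hat h}{2}\,\varphi_r(a).
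\end{equation}
In particular $\mathcal P$ is not empty. Let $D$ be the largest degree of a member of $\mathcal P$.

Suppose first that $r\geq2$. There are at most $q^d/d$ primes of degree $d$ and so the left hand side of \eqref{eq18} is less than $2q^D$. The product of $1-|\wp|^{-r}$ over all primes is $1-q^{1-r}$, whence $\varphi_r(a)\geq|a|^r/2$. Thus $q^D>\hat h|a|^r/8$.

Suppose next that $r=1$, so that $\varphi_r(a)=\varphi(a)$. By Lemma \ref{lem2} each member of $\mathcal P$ has degree at least $n$ and is congruent modulo $a$ to an element of $\F_q^\times$. Hence $\mathcal P$ has at most $q^{d-n+1}$ members of degree $d$, and those with $d\leq3n/2$ contribute $O(n|a|^{1/2})$ to \eqref{eq18}. For $d>3n/2$ we have $d/(d-n)<3$ and we appeal to Lemma \ref{lem3}. We obtain
$$
\frac{\hat h}{2}\,\varphi(a)\leq c_8\left(n|a|^{1/2}+\frac{q^D}{\varphi(a)}\right).
$$
By \eqref{eq17} we conclude that $q^D>c_9\varphi(a)^2$ for $n>c_{10}$, and this proves \eqref{eq3}. \qed

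\section{Proofs of Theorems 2 and 3}

The left hand side of \eqref{eq4} is the part of the sum in \eqref{eq14} which comes from the primes, and so \eqref{eq4} holds. Further, by the definition of the height,
$$
0\leq h(\phi_a(x))-\deg Q(u_a)\leq1+\sum_v\deg v\,\max(0,\ord_v\phi_a(x)-1),
$$
where the term $1$ allows for the infinite place. Thus \eqref{eq5} follows from \eqref{eq14} and Lemma \ref{lem1}. This proves Theorem \ref{thm2}.

For Theorem \ref{thm3} put $d=\deg\wp$ and $b=b(\wp)$, and recall that $\deg b\leq d$. By Lemma \ref{lem2},
$$
\ord_\wp\phi_a(x)\leq\ord_\wp\phi_b(x)+\ord_\wp a.
$$
If $b=1$ then $\ord_\wp\phi_b(x)\leq h(x)$. Otherwise \eqref{eq15}, with $b$ in place of $a$, gives $\ord_\wp\phi_b(x)\leq c_5(d+d^2)$. In either case we obtain \eqref{eq6}. \qed

\end{document}
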